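\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\sv}{\mathsf v}
\newcommand{\sg}{\mathsf g}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
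\newcommand{\jt}{\langle t\rangle}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ur}{\underline r}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Layered equilibria of the free-boundary IPM equations]{On the free-boundary incompressible porous media equations near layered and degenerate equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the free-boundary incompressible porous media equations in dimension $1+d$ over a flat bottom.
Wan and Yang proved global well-posedness, at fixed positive surface tension, near equilibria whose density is smooth and has strictly negative derivative.
We allow the equilibrium density to have jumps, critical points of any finite order, and layers on which it is constant.
If the density jumps at the interior endpoints of every constant layer, we prove global well-posedness, uniform energy bounds, and algebraic decay for small perturbations satisfying a low-frequency condition, uniformly down to zero surface tension.
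In particular, the time integral of the velocity is bounded by the size of the data.
If one of these jumps is absent, we show that this estimate is false.
This determines the piecewise analytic stable profiles for which the estimates hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fluid at rest in a porous medium is expected to be stable if its density does not increase with height.
For the free-boundary incompressible porous media (IPM) system, Wan and Yang \cite{WY} confirmed this when the density is smooth, its derivative stays away from zero, and the surface tension is positive.
These hypotheses exclude internal interfaces, well-mixed layers, and critical points of the density.
We prove global well-posedness when any finite combination of the three is present, provided that each well-mixed layer is separated from its neighbors by density jumps.
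We also show that the resulting estimates fail without this proviso.

\subsection{The free-boundary IPM equations}

Let $d\ge1$. The fluid fills the region $\Omega_{f(t)}=\{(x,y)\in\R^d\times\R:-1<y<f(t,x)\}$, and its velocity, pressure, and density satisfy
\begin{equation}\label{eq:physical}
\begin{cases}
u+\nabla_{x,y}p=-\rho e_{d+1},\quad \diver_{x,y}u=0,\quad \partial_t\rho+\diver_{x,y}(\rho u)=0&\text{in }\Omega_{f(t)},\\
u_{d+1}=0&\text{on }y=-1,\\
p=\sigma H(f),\qquad \partial_tf=u\cdot(-\nabla f,1)&\text{on }y=f.
\end{cases}
\end{equation}
Here $\sigma\ge0$ and $H(f)=-\diver\bigl(\nabla f/\sqrt{1+|\nabla f|^2}\bigr)$.
The bulk equations are understood in distributions, so $\rho$ may be discontinuous.
The operators $\nabla$, $\diver$, $\Delta$, and $\partial^\alpha$ act only in $x$ unless a subscript says otherwise.
We put $I=(-1,0)$, $\cS=\R^d\times I$, and $\langle s\rangle=1+|s|$.

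\subsection{Layered profiles and the system in density coordinates}

Every profile $\gamma$ on $I$ gives an equilibrium $f=0$, $u=0$, $\rho=\gamma(y)$.

\begin{definition}[Profiles of finite type]\label{def:profile}
A nonincreasing function $\gamma$ on $I$ with $c:=\gamma(0-)>0$ is of \emph{finite type} if there are points $-1=z_0<\dots<z_n=0$ such that $\gamma$ is Lipschitz on each layer $I_j=(z_{j-1},z_j)$, and $w=-\gamma'$ satisfies one of the following conditions almost everywhere on $I_j$:
\begin{enumerate}
\item $w=0$ (a \emph{homogeneous layer});
\item $w(z)\asymp|z-z_j^*|^{k_j}$, where $k_j\ge0$ and $z_j^*$ is an endpoint of $I_j$ (a \emph{stratified layer}).
\end{enumerate}
Adjacent homogeneous layers of equal density are merged.
The \emph{order} of $\gamma$ is $k=\max k_j$, with $k=0$ if no layer is stratified.
\end{definition}

This class contains every positive nonincreasing function that is real analytic on finitely many closed subintervals covering $[-1,0]$.
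We write
\[
\mu=-\mathrm d\gamma=w\dd z+\sum_{j=1}^{n-1}\mu_j\delta_{z_j},\qquad \mu_j=\gamma(z_j-)-\gamma(z_j+)\ge0,
\]
and introduce the jump condition
\begin{equation*}\tag{J}\label{eq:J}
\mu_j>0\quad\text{whenever $z_j\in I$ is an endpoint of a homogeneous layer.}
\end{equation*}
It is vacuous if $\gamma$ is strictly decreasing.

As in \cite[Section~6.1]{WY}, we describe the fluid by the displacement $\eta$ of its density levels:
\[
\Phi(x,z)=(x,z+\eta(t,x,z)),\qquad \rho\circ\Phi=\gamma(z),\qquad \eta|_{z=-1}=0,\qquad \eta|_{z=0}=f.
\]
Set $P=\nabla\eta$, $J=1+\partial_z\eta$, $W=\nabla_{x,z}\eta$, and $U=u\circ\Phi=(V,B)$, where $B$ is the vertical component.
The flux $\sv$ and the covariant velocity $\Theta$ are
\begin{equation}\label{eq:velocities}
\sv=(JV,\,B-P\cdot V),\qquad \Theta=(T,Z)=(V+PB,\,JB)=\sg\sv,\qquad \sg=J^{-1}D\Phi^{\mathsf T}D\Phi .
\end{equation}
The matrix $\sg$ is an analytic function of $W$ and equals $\operatorname{Id}$ at $W=0$.

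The transport equation and the kinematic condition say that $\partial_t\eta=\sv_{d+1}$ for $z\in\operatorname{supp}\mu\cup\{0\}$.
Inside a homogeneous layer, $\eta$ is only a choice of coordinates.
To fix this choice, let $\cR\eta=\eta-\Lambda\eta$ on each homogeneous layer, where $\Lambda\eta$ is affine in $z$ and agrees with $\eta$ at both endpoints.
Let $\cR\eta=0$ elsewhere.
With $\Pi=p\circ\Phi+\int_0^z\gamma+\gamma\eta$, we study
\begin{equation*}\tag{FIPM}\label{e:IPM}
\begin{cases}
\partial_t\eta+\jt^{-1}\cR\eta=\sv_{d+1},\\
\sg\sv+\nabla_{x,z}\Pi=-\eta\,\mu\, e_{d+1},\qquad \diver_{x,z}\sv=0,\\
\Pi|_{z=0}=cf+\sigma H(f),\qquad \eta|_{z=-1}=\sv_{d+1}|_{z=-1}=0.
\end{cases}
\end{equation*}
Since $\cR\eta$ vanishes on $\operatorname{supp}\mu\cup\{0\}$, a solution of \eqref{e:IPM} with $J\ge1/2$ gives a solution of \eqref{eq:physical}.

\subsection{Previous results}

For constant density, \eqref{eq:physical} is the one-phase Muskat problem, whose subcritical Cauchy theory was developed by Nguyen--Pausader \cite{NP} and Nguyen \cite{Ngu}.
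Several homogeneous layers give the multiphase Muskat problem.
We refer to Bierler--Matioc \cite{BM} and Castro--Zou \cite{CZ} for its local theory, and to Wang \cite{Wang} for global estimates near flat interfaces in the plane.
In these problems the dynamics reduces to parabolic equations for finitely many interfaces.

On fixed domains, the stability of continuous stratification was proved by Elgindi \cite{Elg} and Castro--C\'ordoba--Lear \cite{CCL}.
The required regularity was lowered in \cite{BCP,Park}, and the sharp Sobolev range was reached in \cite{BJPW,BCSW,LL}; the paper \cite{BCSW} also works in density coordinates.
All these results concern uniformly decreasing profiles.
In the periodic channel, Banihashemi--Mohammadkhani--Nguyen \cite{BMN} proved stability for compatible smooth profiles with $\sup\gamma'<0$ and instability when $\sup\gamma'>0$. They left open the case $\sup\gamma'=0$.

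Latocca--Nguyen \cite{LN} initiated the study of \eqref{eq:physical} with variable density and proved local well-posedness for $\sigma=0$.
The closest work to ours is the global theorem of Wan--Yang \cite[Theorem~1.4]{WY}.
It assumes that $\sigma>0$ is fixed and that $\gamma$ is smooth with $0<c_*\le-\gamma'\le C_*$.
For compatible data of small size $\varepsilon$, with $2d+5$ derivatives and a low-frequency condition, it gives a global solution with uniformly bounded energy and
\begin{equation}\label{eq:L1}
\int_0^\infty\bigl(\|U\|_{L^\infty}+\|\nabla U\|_{L^\infty}\bigr)\dd t\le C\varepsilon .
\end{equation}
Both the linear and the nonlinear parts of that proof use a second-order energy with weight $1/|\gamma'|$, which is not available for the profiles of Definition~\ref{def:profile}.

\subsection{Main results}

For a Banach space $\mathsf Y$ of functions of $z$, set
\[
\|h\|_{H^s\mathsf Y}=\bigl\|\langle\xi\rangle^s\|\widehat h(\xi,\cdot)\|_{\mathsf Y}\bigr\|_{L^2_\xi},
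\]
where the hat is the Fourier transform in $x$.
Let $I_*$ be $I$ with the jump points of $\gamma$ removed.
We abbreviate $H^j_*=H^j(I_*)$ and $L^2_\mu=L^2(I,\mathrm d\mu)$.
The space $\cZ^s$ consists of the functions $\eta\in H^1(\cS)$ that vanish at $z=-1$ and have finite norm
\[
\|\eta\|_{\cZ^s}=\|\nabla_{x,z}\eta\|_{H^sL^2}+\|\partial_z^2\eta\|_{H^{s-2}L^2(I_*)}.
\]
This norm is bounded by $C\|\eta\|_{H^{s+1}(\cS)}$ and controls $\|f\|_{H^{s+1/2}}$.
Low frequencies are measured by
\[
\mathcal B_q(\eta_0)=\Bigl(\int_{|\xi|<1}|\xi|^{-q}\|\widehat\eta_0(\xi,\cdot)\|_{H^2_*}^q\dd\xi\Bigr)^{1/q},\qquad \frac1q+\frac1{q'}=1.
\]

\subsubsection{Global well-posedness near a layered equilibrium}

\begin{theorem}[Global well-posedness]\label{thm:global}
Let $\gamma$ be a profile of finite type and order $k$ that satisfies \eqref{eq:J}.
Let $d\ge1$, $\sigma_0>0$, and $1<q\le2$, and fix $\theta$ and an integer $m$ with
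\begin{equation}\label{eq:indices}
0<\theta<\min\Bigl\{\frac1{2(k+2)},\frac d{2q'}\Bigr\},\qquad m>\frac{d+1}2+\frac9{8\theta}.
\end{equation}
There are $\varepsilon_*,\beta,C>0$ such that the following holds for every $\sigma\in[0,\sigma_0]$. If
\[
\varepsilon:=\|\eta_0\|_{\cZ^m}+\sqrt\sigma\,\|\nabla f_0\|_{H^m}+\mathcal B_q(\eta_0)\le\varepsilon_*,
\]
then \eqref{e:IPM} has a unique solution $\eta\in L^\infty_{\rm loc}([0,\infty);\cZ^m)$ with $\eta(0)=\eta_0$ and $\|W\|_{L^\infty}\le1/2$.
It satisfies
\begin{gather}
\sup_{t\ge0}\bigl(\|W\|_{H^mL^2}^2+\sigma\|\nabla f\|_{H^m}^2\bigr)+\int_0^\infty\jt\|\nabla U\|_{H^{m-1}L^2}^2\dd t\le C\varepsilon^2,\label{eq:main-energy}\\
\|\eta\|_{L^\infty}+\jt\|U\|_{L^\infty}\le C\varepsilon\jt^{-\theta},\qquad
\|W\|_{L^\infty}+\jt\|\nabla U\|_{L^\infty}\le C\varepsilon\jt^{-\beta}.\label{eq:main-decay}
\end{gather}
In particular, \eqref{eq:L1} holds.
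If $\eta'$ is a second such solution, with surface tension $\sigma'$, then for every $t_1<\infty$,
\begin{equation}\label{eq:main-lip}
\sup_{t\le t_1}\|W'-W\|_{L^2}\le C(t_1)\bigl(\|W_0'-W_0\|_{L^2}+\sqrt\sigma\|\nabla(f_0'-f_0)\|_{L^2}+|\sigma'-\sigma|\bigr).
\end{equation}
\end{theorem}

Thus the internal interfaces never touch each other or the boundary, and all density levels become flat as $t\to\infty$.
For $d\ge3$, the low-frequency condition is automatic: by H\"older's inequality, $\mathcal B_q(\eta_0)\le C\|\eta_0\|_{\cZ^m}$ when $q'>2d/(d-2)$.

The profiles of \cite{WY} have one layer and $k=0$, and their low-frequency condition is $\mathcal B_1(\eta_0)<\infty$.
They give three sufficient conditions for it: $d\ge3$; $d=2$ and $\eta_0\in L^1_xH^2_z$; $d=1$ and $\eta_0$ has zero mean and a finite first moment in $x$.
In each case $\theta$ can be taken arbitrarily close to $1/4$, so Theorem~\ref{thm:global} applies to $\eta_0\in H^{m+1}$ with $m+1>d/2+6$.
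This range contains $m+1=2d+5$.
In view of \cite[Lemma~6.2]{WY}, which constructs $\eta_0$ from compatible data, we recover global existence for these three classes.
We do not recover the endpoint $q=1$ when $d\le2$.
Nor do we recover the isotropic regularity or the uniform bound for $\partial_z^2\eta$ obtained in \cite{WY}; our bound for that derivative grows like $\jt^{3/4}$.

\subsubsection{Necessity of the jump condition}

One would like the estimates to hold for every nonincreasing profile.
This is false, already for $\gamma(z)=1+\max\{0,-z-\frac12\}$.
In the next statement, a solution may use any coordinates inside the homogeneous layers. In other words, the first equation in \eqref{e:IPM} is imposed only on $\operatorname{supp}\mu\cup\{0\}$.

\begin{theorem}[Failure of the velocity estimate]\label{thm:sharp}
Let $\gamma$ be a profile of finite type that violates \eqref{eq:J}, let $\sigma\ge0$, and let $m>d/2+3$.
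There is a function $\eta_0=\phi(x)\psi(z)$, with $\widehat\phi\in C_c^\infty(\R^d\setminus\{0\})$ and $\psi\in C_c^\infty(I)$, having the following property.
Suppose that, along a sequence $\varepsilon\to0$, the data $\varepsilon\eta_0$ generate global solutions with $\|W^\varepsilon\|_{L^\infty}\le1/2$ and $\sup_t\|W^\varepsilon\|_{H^mL^2}=O(\varepsilon)$. Then
\[
\frac1\varepsilon\int_0^\infty\|U^\varepsilon\|_{L^\infty}\dd t\longrightarrow\infty .
\]
\end{theorem}

Consequently, among profiles of finite type, and in particular among piecewise analytic ones, \emph{the small-data estimates \eqref{eq:L1} and \eqref{eq:main-energy} hold together if and only if \eqref{eq:J} holds.}
Theorem~\ref{thm:sharp} does not assert blow-up.
We leave open global existence when \eqref{eq:J} fails, as well as the case of critical points of infinite order.

\subsection{Proof strategy and organization}

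From \cite{WY} we take the density coordinates and the description of the linearized flow as a self-adjoint semigroup $e^{-tL}$ on divergence-free fields.
Its damping rate on a vertical interval $K$ is governed by $\tau(K)=|K|\mu(K)$.
Near a critical point of $\gamma$, the $L^2$ decay is too slow to give an integrable velocity by Sobolev embedding.
We prove instead that $e^{-tL}$ is bounded and analytic on every $L^p_z$, $2\le p<\infty$, uniformly in the frequency and the profile.
The proof combines exponential weights, as in Combes--Thomas \cite{CT}, with the classical $L^p$ numerical-range argument for elliptic operators \cite[Chapter~7]{Pazy}.
Decay then follows for fields that are H\"older continuous with respect to $\tau$.

The Duhamel formula loses horizontal derivatives.
We recover them from an energy equivalent to $\|W\|_{H^mL^2}^2$, in which the profile does not appear; $\mu$ enters the energy identity only through a nonnegative dissipation.
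This identity uses good unknowns in the sense of Alinhac \cite{Ali}.
In the long-wave limit, our quadratic form becomes the second variation of the entropy $\int J\log J$, which is known from the thin-film Muskat system \cite{ELM}.
We couple decay at low regularity to bounds at high regularity by interpolation, following the two-tier idea of Guo--Tice \cite{GT}.

If \eqref{eq:J} fails, the linearized velocity is continuous across the edge of a homogeneous layer, while its time integral must be discontinuous there.
A related mismatch creates the boundary layers found by Dalibard--Guillod--Leblond \cite{DGL} at the walls of a Stokes-transport flow.

Section~\ref{sec:elliptic} treats Darcy's law, Section~\ref{sec:linear} the linearized flow, and Section~\ref{sec:energy} the energy estimates.
Theorems~\ref{thm:global} and~\ref{thm:sharp} are proved in Sections~\ref{sec:global} and~\ref{sec:sharp}.
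Constants may depend on $d,m,q,\theta,\gamma,\sigma_0$, but never on $\sigma\in[0,\sigma_0]$.
Until Section~\ref{sec:sharp} we assume \eqref{eq:J} and \eqref{eq:indices}. In particular $\theta<1/4$ and $m>d/2+5$.
We use the standard Gagliardo--Nirenberg--Moser product, commutator, and composition estimates in $x$, at each fixed $z$, and call them tame estimates.

\section{Elliptic estimates on the fixed domain}\label{sec:elliptic}

\subsection{The variational form of Darcy's law}

Let $\cH$ be the space of divergence-free fields $\psi\in L^2(\cS)$ with $\psi_{d+1}|_{z=-1}=0$, and let $\PP$ be the orthogonal projection onto $\cH$.
Since $|\partial_z\widehat\psi_{d+1}|\le|\xi||\widehat\psi|$,
\begin{equation}\label{eq:trace}
\sup_z\|\psi_{d+1}(\cdot,z)\|_{H^{-1/2}}\le C\|\psi\|_{L^2},\qquad \psi\in\cH .
\end{equation}
By the Helmholtz decomposition, the last two lines of \eqref{e:IPM} mean that $\sv\in\cH$ and
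\begin{equation}\label{eq:weak}
\int_\cS\sg\sv\cdot\psi=-\int_{\R^d}\int_I\eta\,\psi_{d+1}\dd\mu\dd x-\int_{\R^d}\bigl(cf+\sigma H(f)\bigr)\psi_{d+1}|_{z=0}\dd x,\qquad\psi\in\cH .
\end{equation}
Eliminating $\Pi$ gives
\begin{equation}\label{eq:curl}
\partial_iT_j=\partial_jT_i,\qquad \partial_zT=\nabla Z+P\mu,\qquad T|_{z=0}=-\nabla\bigl(cf+\sigma H(f)\bigr).
\end{equation}
Thus $T$ and $\sv_{d+1}$ have bounded variation in $z$.
So does $U$, because $(1+|P|^2)B=\sv_{d+1}+P\cdot T$ and $\partial_zP=\nabla J$.
The curl and divergence equations become
\[
\partial_zV+P\,\partial_zB=J\nabla B+P\mu,\qquad \partial_zB-P\cdot\partial_zV=-J\diver V.
\]
Solving them, we find an analytic matrix function $\mathsf A$ such that
\begin{equation}\label{eq:Uz}
\partial_zU=\frac{(P,|P|^2)}{1+|P|^2}\,\mu+J\mathsf A(P)\nabla U .
\end{equation}

\begin{lemma}[Regularity of the velocity]\label{lem:elliptic}
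Let $s\ge m$ be an integer. If $\eta\in\cZ^s$ and $\|W\|_{L^\infty}\le1/2$, then \eqref{eq:weak} has a unique solution, and
\[
\|\sv\|_{H^{s-2}L^2}+\|\sv\|_{H^{s-3}H^1_*}\le C_s(\|\eta\|_{\cZ^m})\|\eta\|_{\cZ^s}.
\]
The map $\eta\mapsto\sv$ is Lipschitz in these norms on bounded sets.
\end{lemma}

\begin{proof}
Interpolation in $z$ gives
\begin{equation}\label{eq:agmon}
\|W\|_{H^{s-1}L^\infty}^2\le C\|W\|_{H^sL^2}\|W\|_{H^{s-2}H^1_*}\le C\|\eta\|_{\cZ^s}^2 .
\end{equation}
The matrix $\sg$ is uniformly positive, so existence and uniqueness follow from \eqref{eq:trace} and the Lax--Milgram theorem.
Apply $\partial^\alpha$ to \eqref{eq:weak}, with $|\alpha|=j\le s-2$, using difference quotients.
The right-hand side is controlled by $\sup_z\|\eta\|_{H^{s-3/2}}+\|H(f)\|_{H^{s-3/2}}\le C(\|\eta\|_{\cZ^m})\|\eta\|_{\cZ^s}$.
For $j\le m-2$, the commutator satisfies
$\|[\partial^\alpha,\sg]\sv\|_{L^2}\le C\|W\|_{H^{m-1}L^\infty}\|\sv\|_{H^{j-1}L^2}$.
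For larger $j$, the tame estimate bounds it by
\[
C\|\nabla W\|_{L^\infty}\|\sv\|_{H^{j-1}L^2}+C\|W\|_{H^jL^\infty}\|\sv\|_{H^{m-2}L^2}.
\]
Induction on $j$, first with $s=m$, gives the bound in $H^{s-2}L^2$.
Equation \eqref{eq:Uz} then controls $U$ in the algebra $H^{s-3}H^1_*$, and \eqref{eq:velocities} transfers this bound to $\sv$.
The difference of two solutions satisfies \eqref{eq:weak} with the difference of the right-hand sides and the additional source $(\sg-\sg')\sv'$. The same estimates give the Lipschitz bound.
\end{proof}

\subsection{Reduction to one horizontal frequency}

Fix $\xi\ne0$, and put $r=|\xi|$ and $\ur=\min\{r,1\}$.
To a field $F$ we associate the pair $(F_1,F_2)=(-ir^{-1}\xi\cdot\widehat F_x,\widehat F_{d+1})$.
The remaining component, which is horizontal and orthogonal to $\xi$, is left unchanged by $\PP$ and is annihilated by the operator $L$ below.
In this subsection and in Section~\ref{sec:linear}, a prime denotes $\partial_z$.
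We write $\|\cdot\|_p$ for the norm of $L^p(I)$.

The space $\cH$ becomes
\[
\cH_r=\{D_ry:\ y\in H^1(I),\ y(-1)=0\},\qquad D_ry=(y'/r,\,y),
\]
and its orthogonal complement consists of the pairs $(r\pi,\pi')$ with $\pi(0)=0$.
Hence $\PP F=F-(r\pi,\pi')$, where
\[
\pi(z)=\int_I\bigl(rG(z,\zeta)F_1+\partial_\zeta G(z,\zeta)F_2\bigr)\dd\zeta,\qquad
G=\frac{\cosh(r(1+\min\{z,\zeta\}))\sinh(-r\max\{z,\zeta\})}{r\cosh r}.
\]
The operator $F\mapsto\PP F-(F_1,0)$ therefore has a kernel bounded by $Cre^{-r|z-\zeta|}$.
Moreover, $(r\pi)'=r(F_2-(\PP F)_2)$ and $(\PP F)_2'=r(\PP F)_1$. It follows that
\begin{equation}\label{eq:P}
\|\PP F\|_\infty\le C\|F\|_\infty,\qquad \bigl\|\bigl(\PP F-(F_1,0)\bigr)'\bigr\|_\infty\le Cr\|F\|_\infty .
\end{equation}

We regard the free surface as one more atom and set $\bar\mu=\mu+(c+\sigma r^2)\delta_0$.
Define a bounded nonnegative operator $L$ on $\cH_r$ by $\langle LY,\psi\rangle=\int Y_2\overline{\psi_2}\dd\bar\mu$.
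Substituting $\psi_2(z)=r\int_{-1}^z\psi_1$ gives
\begin{equation}\label{eq:L}
LY=\PP\Bigl(r\int_{(z,0]}Y_2\dd\bar\mu,\ 0\Bigr),\qquad \|LY\|_\infty\le Cr\int|Y_2|\dd\bar\mu\le C\jr^4\|Y\|_1 .
\end{equation}
With the convention $\Xi_1(0+)=0$, the field $\Xi=LY$ satisfies
\begin{equation}\label{eq:Lode}
\Xi_1'=r\Xi_2-rY_2\,\bar\mu,\qquad \Xi_2'=r\Xi_1\qquad\text{on }(-1,0].
\end{equation}

Let $X=D_r\widehat\eta$, so that $|\widehat W|=r|X|$, and let $\cN(f)=H(f)+\Delta f$.
Identifying fields with their Fourier transforms, we can write \eqref{eq:weak} as
\begin{equation}\label{eq:split}
\sv=v-\PP F,\qquad v=-LX,\qquad F=(\sg-\operatorname{Id})\sv+(\sigma\nabla\cN(f),0).
\end{equation}

For $Y\in\cH_r$, let $Y^\sharp=D_ry$, where $y=Y_2$ outside the homogeneous layers, and $y$ solves $y''=r^2y$ in each homogeneous layer with the boundary values of $Y_2$.
The explicit formula for $y$ and the bound $|Y_2'|\le r\|Y\|_\infty$ give the first of the relations
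\begin{equation}\label{eq:sharp}
\|Y^\sharp\|_\infty\le C\|Y\|_\infty,\qquad LY^\sharp=LY=(LY)^\sharp .
\end{equation}
The others follow from the definition of $L$ and from \eqref{eq:Lode}.

\section{Linear estimates}\label{sec:linear}

\subsection{Analyticity in $L^p$}

The constant in the next lemma is independent of $r$, $\sigma$, and $\gamma$.

\begin{lemma}\label{lem:analytic}
For $2\le p<\infty$, $t>0$, and $X\in\cH_r\cap L^p$,
\[
\|e^{-tL}X\|_p+t\|Le^{-tL}X\|_p\le C_p\|X\|_p .
\]
\end{lemma}

\begin{proof}
Put $\varphi_p=\arcsin(1-2/p)$ and $\omega=\frac12(\frac\pi2-\varphi_p)\in(0,\frac\pi4]$.
By the contour integral formula for the semigroup, it suffices to show that $Y=\lambda(\lambda+L)^{-1}X$ satisfies $\|Y\|_p\le C_p\|X\|_p$ whenever $\lambda\ne0$ and $|\arg\lambda|\le\frac\pi2+\omega$.
Set $\mathsf a=Y_1-X_1$ and $y=Y_2$.
Since $X-Y=\lambda^{-1}LY$, equation \eqref{eq:Lode} gives
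\begin{equation}\label{eq:resolvent}
y'=r(\mathsf a+X_1),\qquad \mathsf a'=r(y-X_2)+r\lambda^{-1}y\,\bar\mu,\qquad y(-1)=\mathsf a(0+)=0 .
\end{equation}

\emph{1. The vertical component.}
Fix $\zeta\in I$ and let $\chi(z)=e^{-r|z-\zeta|/2}$.
Integrating $(\chi\,\overline{\mathsf a}\,y)'$ over $(-1,0]$ yields
\[
\Bigl|\int\chi(|\mathsf a|^2+|y|^2)+\overline\lambda^{-1}\int\chi|y|^2\dd\bar\mu\Bigr|
\le\frac12\int\chi|\mathsf a||y|+\int\chi(|\mathsf a|+|y|)|X| .
\]
As $|\arg\lambda|\le3\pi/4$, the left-hand side is at least $2^{-1/2}\int\chi(|\mathsf a|^2+|y|^2)$.
Thus $\int\chi(|\mathsf a|^2+|y|^2)\le C\int\chi|X|^2$, and
\[
|y(\zeta)|^2\le\int|(\chi|y|^2)'|\le C\int re^{-r|z-\zeta|/2}|X(z)|^2\dd z .
\]
Young's convolution inequality in $L^{p/2}$ gives $\|y\|_p\le C\|X\|_p$.

\emph{2. The horizontal component.}
Let $j(\mathsf a)=|\mathsf a|^{p-2}\mathsf a$. Its real differential is
\[
Dj(\mathsf a)h=|\mathsf a|^{p-2}\Bigl(\frac p2h+\frac{p-2}2\frac{\mathsf a^2}{|\mathsf a|^2}\overline h\Bigr).
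\]
Hence $y\,\overline{Dj(\mathsf a)(\lambda^{-1}y)}$ belongs to the closed convex sector $\Sigma$ of half-angle $\varphi_p$ about the ray through $\lambda$.
We integrate $(\overline{j(\mathsf a)}\,y)'$ over $(-1,0]$ and use \eqref{eq:resolvent}.
At an atom, we write the jump of $j(\mathsf a)$ as the integral of $Dj$ along the segment joining the one-sided values of $\mathsf a$.
The terms containing $\bar\mu$ then add up to $r\varsigma$ with $\varsigma\in\Sigma$, and
\[
\bigl|\|\mathsf a\|_p^p+\varsigma\bigr|\le\int|\mathsf a|^{p-1}|X|+(p-1)\int|\mathsf a|^{p-2}|y|(|y|+|X|).
\]
Since $|\arg\varsigma|\le\pi-\omega$, the left-hand side is at least $\sin\omega\,\|\mathsf a\|_p^p$.
H\"older's inequality and Step~1 give $\|\mathsf a\|_p\le C_p\|X\|_p$.
\end{proof}

\subsection{A H\"older space adapted to the profile}

Let $K$ be an interval in a stratified layer $I_j$. Put $\tau(K)=|K|\mu(K)$ and $\ell(K)=\sup_K|z-z_j^*|$.
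Then $w\le C\ell(K)^{k_j}$ on $K$, and the reverse inequality holds on the middle half of $K$.
If $K'\subset K$, then $\ell(K)\le2\ell(K')|K|/|K'|$.
These observations give
\begin{equation}\label{eq:doubling}
\|w\|_{L^\infty(K)}\le C\frac{\mu(K)}{|K|},\qquad
\frac{\mu(K')}{\mu(K)}\le C\frac{|K'|}{|K|}\le C\Bigl(\frac{\tau(K')}{\tau(K)}\Bigr)^{1/(k+2)} .
\end{equation}
In particular, $|K|\le C\tau(K)^{1/(k+2)}$.

Let $\cC$ be the space of continuous functions on $I_*$ with finite norm
\[
\|h\|_\cC=\|h\|_\infty+\sup_K\tau(K)^{-\theta}\osc_Kh,
\]
where $K$ ranges over the subintervals of the stratified layers.
Because $\theta\le1/(2(k+2))$,
\begin{equation}\label{eq:Calg}
\|h\|_\cC\le C\|h\|_{H^1_*},\qquad \|h_1h_2\|_\cC\le\|h_1\|_\cC\|h_2\|_\infty+\|h_1\|_\infty\|h_2\|_\cC .
\end{equation}
Set $|F|_r=\|F\|_\cC+\jr\|F\|_\infty$.
By \eqref{eq:J}, the operation $\sharp$ creates discontinuities only at jump points of $\gamma$.
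Therefore \eqref{eq:P} and \eqref{eq:sharp} imply
\begin{equation}\label{eq:PC}
|\PP F|_r+|(\PP F)^\sharp|_r\le C|F|_r .
\end{equation}
The next two lemmas compare $\cC$ with the range of $L$.

\begin{lemma}[Approximation by the range of $L$]\label{lem:approx}
Let $X=X^\sharp\in\cH_r\cap\cC$ and $\kappa\ge1$. There is $Y\in\cH_r$ such that
\[
\|X-LY\|_\infty\le C\kappa^{-\theta}|X|_r,\qquad \|Y\|_\infty\le Cr^{-2}\jr\kappa^{1-\theta}|X|_r .
\]
\end{lemma}

\begin{proof}
Let $h(z)=X_1(z)+r\int_z^0X_2$.
Then $X-(h,0)=(r\pi,\pi')$ with $\pi=-\int_z^0X_2$, so $X=\PP(h,0)$.
Also $\|h\|_\cC\le C|X|_r$, and $h$ is constant on each homogeneous layer because $X=X^\sharp$.
We set $h(0+)=0$.
We shall construct a Lipschitz function $\varphi$ with $\varphi(-1)=0$ such that $\widetilde h(z)=\int_{(z,0]}\varphi\dd\bar\mu$ satisfies
\begin{equation}\label{eq:phi}
\|h-\widetilde h\|_\infty\le C\kappa^{-\theta}\|h\|_\cC,\qquad \|\varphi'\|_\infty\le C\kappa^{1-\theta}\|h\|_\cC .
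\end{equation}
The lemma then follows with $Y=r^{-1}D_r\varphi$, since $LY=\PP(\widetilde h,0)$ by \eqref{eq:L}.

We take $\varphi=\varphi_1+\varphi_2$. Let $l_0$ be half the smallest layer thickness.
At every atom $z_j$ of $\bar\mu$, including $z_n=0$, place a tent function of half-width $l_0\kappa^{-1/2}$ and height $(h(z_j-)-h(z_j+))/\bar\mu(\{z_j\})$.
Their sum $\varphi_1$ satisfies
\[
\|\varphi_1'\|_\infty\le C\kappa^{1/2}\|h\|_\infty,\qquad \int_I|\varphi_1|w\le C\kappa^{-1/2}\|h\|_\infty .
\]

Next let $N_0=\lceil\kappa^{1/2}\rceil$, and cut each stratified layer $I_j$ at the distances $|I_j|(i/N_0)^{2/(k_j+2)}$ from $z_j^*$, $0\le i\le N_0$.
Every resulting cell $K=(\zeta_-,\zeta_+)$ has $\tau(K)\asymp|K|^2\ell(K)^{k_j}\asymp\kappa^{-1}$.
On $K$, let $\varphi_2$ be the multiple of $\operatorname{dist}(z,\partial K)$ for which $\int_K\varphi_2w=h(\zeta_-+)-h(\zeta_+-)$.
Put $\varphi_2=0$ on the homogeneous layers.
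Since $\int_K\operatorname{dist}(z,\partial K)\,w\asymp\tau(K)$,
\[
\|\varphi_2'\|_\infty\le C\kappa^{1-\theta}\|h\|_\cC,\qquad \int_K|\varphi_2|w\le\osc_Kh\le C\kappa^{-\theta}\|h\|_\cC .
\]
The functions $h$ and $\widetilde h-\int_z^0\varphi_1w$ have the same increment across each atom, each cell, and each homogeneous layer, and both vanish at $0+$.
They therefore differ by at most $2\osc_Kh$ on a cell $K$, and they agree on the homogeneous layers.
This proves \eqref{eq:phi}.
\end{proof}

\begin{lemma}[Regularity of the range of $L$]\label{lem:inverse}
For $Y\in\cH_r\cap L^\infty$ and $R\ge1$,
\[
\|LY\|_\cC\le C\jr^{1/2}R^\theta\bigl(\|LY\|_\infty+R^{-1}\|Y\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Xi=LY$, which is continuous on $I_*$ by \eqref{eq:Lode}.
Put $Q=\|\Xi\|_\infty+R^{-1}\|Y\|_\infty$ and $\kappa=\jr^{k+2}R$.
As $\kappa^\theta\le\jr^{1/2}R^\theta$, it is enough to show that $\osc_{K'}\Xi\le C(\kappa\tau(K'))^\theta Q$.
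This is clear if $\kappa\tau(K')\ge1$.
Otherwise, enlarge $K'$ within its layer to an interval $K$ with $\tau(K)\asymp\kappa^{-1}$.
Then $r|K|\le C$ and $r^2\tau(K)\le CR^{-1}$.
Integrating \eqref{eq:Lode} over $K$ and using $\osc_KY_2\le r|K|\|Y\|_\infty$, we get $r\mu(K)\sup_K|Y_2|\le CQ$.
Integrating over subintervals of $K'$ now gives
\[
\osc_{K'}\Xi\le C\Bigl(\frac{|K'|}{|K|}+\frac{\mu(K')}{\mu(K)}\Bigr)Q,
\]
and \eqref{eq:doubling} completes the proof.
\end{proof}

\subsection{The linear decay estimate}

\begin{proposition}\label{prop:linear}
Let $0<\delta<\theta$, $F\in\cC$, and $X=(\PP F)^\sharp$. For $t>0$,
\[
t^{1-\delta}\|Le^{-tL}X\|_\infty+\jt^{-\delta}\|e^{-tL}X\|_\infty
\le C_\delta\jr^{5\delta}\min\bigl\{\|F\|_\infty,\ \ur^{-2\theta}\jt^{-\theta}|F|_r\bigr\}.
\]
\end{proposition}

\begin{proof}
Denote the minimum by $\mathsf M(t)$, and take $p=2/\delta$.
If $\ur^2t\ge1$, apply Lemma~\ref{lem:approx} with $\kappa=\ur^2t$ and write $e^{-tL}X=e^{-tL}(X-LY)+Le^{-tL}Y$.
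Since $\ur^2\jr\le2r^2$, Lemma~\ref{lem:analytic} and \eqref{eq:PC} give $\|e^{-tL}X\|_p\le C(\ur^2t)^{-\theta}|F|_r$.
Together with the boundedness of the semigroup, this shows that $\|e^{-tL}X\|_p\le C\mathsf M(t)$ for all $t$.

Now put $Y=e^{-tL}X$ and $\Xi=LY=Le^{-tL/2}e^{-tL/2}X$.
By Lemma~\ref{lem:analytic} and \eqref{eq:L},
\[
\|\Xi\|_p\le C\min\{t^{-1},\jr^4\}\mathsf M(t).
\]
On each layer, \eqref{eq:Lode} gives $|\Xi'|\le Cr\|\Xi\|_\infty+Cr^2\|Y\|_p$.
Averaging over intervals of length $l\le l_0$, we obtain
\[
\|\Xi\|_\infty\le l^{-1/p}\|\Xi\|_p+Clr\|\Xi\|_\infty+Clr^2\|Y\|_p .
\]
Choose $l$ to be a small multiple of $\jr^{-2}\jt^{-1}$, and absorb the middle term.
For $t\le1$, use also $\min\{t^{-1},\jr^4\}\le t^{-1+\delta}\jr^{4\delta}$.
This proves the estimate for $Le^{-tL}X$.
The estimate for $e^{-tL}X$ follows from
\[
e^{-tL}X=X-\int_0^tLe^{-sL}X\dd s=\int_t^\infty Le^{-sL}X\dd s ,
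\]
where the first formula gives the first entry of the minimum and the second formula gives the second.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We construct solutions by adding a horizontal viscosity $0\le\nu\le1$ to the first equation in \eqref{e:IPM}:
\begin{equation}\label{eq:viscous}
\partial_t\eta+\nu\Delta^2\eta+\jt^{-1}\cR\eta=\sv_{d+1},\qquad\text{with $\sv$ given by \eqref{eq:weak}.}
\end{equation}
In this section, a solution is bounded in $\cZ^m$, and it is smooth in $x$ if $\nu>0$.
We write $\|\cdot\|$ for the $L^2$ norm on $\cS$ or $\R^d$, and set
\begin{gather*}
a=\|U\|_{L^\infty}+\|\nabla U\|_{L^\infty},\qquad b=\|W\|_{L^\infty}+\|\nabla W\|_{L^\infty},\\
\varpi=a+b\jt^{-1}+\jt^{-2}+\nu\Bigl(1+\max_{|\alpha|\le4}\|\partial^\alpha W\|_{L^\infty}^2\Bigr).
\end{gather*}
A dot marks a horizontal derivative of a solution or a difference of two solutions.
For $\dot\eta$ vanishing at $z=-1$, let $\dot W=(\dot P,\dot J)=\nabla_{x,z}\dot\eta$ and $\dot f=\dot\eta|_{z=0}$, and define
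\[
E[\dot\eta]=\|\dot\eta\|_{L^2L^2_\mu}^2+c\|\dot f\|^2+\sigma\|\nabla\dot f\|^2,\qquad D[\dot\eta]=\sum_{i=1}^dE[\partial_i\dot\eta].
\]

\subsection{The linearized energies}

By \eqref{eq:velocities},
\[
\sv=\mathcal V(W)\Theta:=\bigl(JT-PZ,\ (1+|P|^2)Z/J-P\cdot T\bigr).
\]
In view of \eqref{eq:curl}, the dotted quantities will satisfy
\begin{equation}\label{eq:dotted}
\begin{gathered}
\partial_t\dot\eta+\nu\Delta^2\dot\eta+\jt^{-1}\cR\dot\eta=\dot\sv_{d+1},\qquad\dot\sv\in\cH,\\
\dot\sv=\mathcal V(W)\dot\Theta+\bigl(D\mathcal V(W)\dot W\bigr)\Theta+\mathsf r,\qquad
\partial_i\dot T_j=\partial_j\dot T_i,\qquad\partial_z\dot T=\nabla\dot Z+\dot P\mu,\\
\dot T|_{z=0}=-\nabla\bigl((c-\sigma\Delta)\dot f+\sigma\vartheta_1+\vartheta_2\bigr),
\end{gathered}
\end{equation}
with remainders $\mathsf r,\vartheta_1,\vartheta_2$.
In both applications $\dot W,\dot\Theta,\mathsf r\in H^2H^1_*$, and they are smooth in $x$ if $\nu>0$. This justifies the integrations by parts below.
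Let $\sQ_W$ be the symmetric bilinear form with
\[
\sQ_W(\dot W,\dot W)=J\Bigl|\dot P-\frac{\dot J}JP\Bigr|^2+\frac{\dot J^2}J .
\]
It differs from the Euclidean inner product by $O(b)$.

\begin{lemma}[Gradient energy]\label{lem:gradient}
There are $\epsilon_0,c_0>0$ such that, if $a+b\le\epsilon_0$ and \eqref{eq:dotted} holds, then
\[
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int_\cS\sQ_W(\dot W,\dot W)+c_0D[\dot\eta]
\le{}&C\varpi\|\dot W\|^2+C\|\dot W\|\bigl(\bigl\||\nabla W||\dot\Theta|\bigr\|+\|\nabla\mathsf r\|\bigr)\\
&+C\sigma\|\vartheta_1\|^2+C\|\nabla\vartheta_2\|^2 .
\end{aligned}
\]
\end{lemma}

\begin{proof}
The main term is $\mathcal I=\int_\cS\sQ_W(\dot W,\nabla_{x,z}\dot\sv_{d+1})$.
We write $\simeq$ for equality up to an error bounded by
\[
C\|\dot W\|\bigl(a\|\dot W\|+\bigl\||\nabla W||\dot\Theta|\bigr\|+\|\nabla\mathsf r\|\bigr).
\]

\emph{1. Good unknowns.}
Set $\sS=\dot T-B\dot P$ and $\sB=(\dot Z-B\dot J)/J$.
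Differentiating the formula for $\mathcal V$ gives
\[
\dot\sv_x=J(\sS-P\sB)+V\dot J+\mathsf r_x,\qquad
\dot\sv_{d+1}=(1+|P|^2)\sB-P\cdot\sS-V\cdot\dot P+\mathsf r_{d+1}.
\]
Since $\partial_z\dot P=\nabla\dot J$, we also have
\begin{equation}\label{eq:Sz}
\partial_z\sS=\nabla(J\sB)+\dot J\nabla B+(\mu-\partial_zB)\dot P,\qquad |\partial_i\sS_j-\partial_j\sS_i|\le Ca|\dot P| .
\end{equation}
By \eqref{eq:Uz}, the measure $\mu-\partial_zB$ is the sum of $(1+|P|^2)^{-1}\mu$ and a function bounded by $Ca$.

\emph{2. Cancellation in the bulk.}
We use $\nabla_{x,z}\dot\sv_{d+1}=(\nabla\dot\sv_{d+1},-\diver\dot\sv_x)$.
The terms in which a derivative falls on $W$, $V$, or $\mathsf r$ are admissible errors.
So is the transport term $-V\cdot\nabla\dot W$, after an integration by parts in $x$.
The rest of $\nabla_{x,z}\dot\sv_{d+1}$ is
\[
\bigl((1+|P|^2)\nabla\sB-P_j\nabla\sS_j,\ \ J(P\cdot\nabla\sB-\diver\sS)\bigr),
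\]
with summation over repeated indices.
Put $\sC=(1+|P|^2)\operatorname{Id}-P\otimes P$, so that $\sC\ge\operatorname{Id}$ and $\sC P=P$.
Inserting the last display into $\sQ_W$, we obtain
\[
\begin{aligned}
\mathcal I&\simeq\int_\cS(J\dot P-\dot JP)\cdot\bigl(\sC\nabla\sB+P\diver\sS-P_j\nabla\sS_j\bigr)+\dot J(P\cdot\nabla\sB-\diver\sS)\\
&=\int_\cS\bigl(J\dot P\cdot\sC\nabla\sB-\dot J\,\sC_{ij}\partial_i\sS_j\bigr)+\int_\cS J\dot P_i(P_i\partial_j\sS_j-P_j\partial_i\sS_j).
\end{aligned}
\]
In the last integral, replace $\partial_i\sS_j$ by $\partial_j\sS_i$ and integrate by parts in $x_j$.
Up to admissible errors, the result is $-\int J\,\partial_j\dot P_i\,(P_i\sS_j-P_j\sS_i)$.
This vanishes because $\partial_j\dot P_i$ is symmetric in $i$ and $j$.

In the other integral, we use \eqref{eq:Sz} and $-\int\dot J\,\sC_{ij}\partial_i\sS_j\simeq\int\partial_z\dot P\cdot\sC\sS$.
The functions $\dot P$ and $\sC$ are continuous in $z$, and $|\partial_z\sC|\le C|\nabla J|$.
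The terms with a vertical derivative therefore combine into $\partial_z(\dot P\cdot\sC\sS)$. Since $\dot P=0$ at the bottom,
\begin{equation}\label{eq:I}
\mathcal I\simeq-\int_{\R^d}\int_I\frac{\dot P\cdot\sC\dot P}{1+|P|^2}\dd\mu\dd x+\int_{\R^d}\nabla\dot f\cdot\sC\sS|_{z=0}\dd x .
\end{equation}

\emph{3. The free surface.}
By the boundary condition in \eqref{eq:dotted}, the last integral in \eqref{eq:I} equals
\[
-\int(c+B)\nabla\dot f\cdot\sC\nabla\dot f-\sigma\int\diver(\sC\nabla\dot f)(\Delta\dot f-\vartheta_1)-\int\nabla\dot f\cdot\sC\nabla\vartheta_2 .
\]
Here $|B|\le a$ and $|\diver(\sC\nabla\dot f)-\Delta\dot f|\le Cb(|\nabla\dot f|+|\nabla^2\dot f|)$.
For small $\epsilon_0$, the right-hand side of \eqref{eq:I} is thus at most
$-\frac12D[\dot\eta]+C\sigma\|\vartheta_1\|^2+C\|\nabla\vartheta_2\|^2$.

\emph{4. The remaining terms.}
Equation \eqref{eq:viscous} gives $\|\partial_tW\|_{L^\infty}\le C\varpi$, which controls the time derivative of the coefficients of $\sQ_W$.
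Two integrations by parts and the inequality $\|\nabla\dot W\|^2\le\|\dot W\|\|\Delta\dot W\|$ give
\[
-\nu\int_\cS\sQ_W(\dot W,\Delta^2\dot W)\le C\nu\bigl(1+\|\nabla^2W\|_{L^\infty}^2\bigr)\|\dot W\|^2 .
\]
On a homogeneous layer, $\int\dot J\,\partial_z\cR\dot\eta=\int|\partial_z\cR\dot\eta|^2\ge0$ and $\nabla\cR\dot\eta=\dot P-\Lambda\dot P$.
By \eqref{eq:J}, each endpoint of the layer is the bottom, the top, or an atom of $\mu$. Hence $\|\Lambda\dot P\|^2\le CD[\dot\eta]$, and
\[
-\jt^{-1}\int_\cS\sQ_W(\dot W,\nabla_{x,z}\cR\dot\eta)\le C\jt^{-1}\bigl(b\|\dot W\|^2+\|\dot W\|D[\dot\eta]^{1/2}\bigr)\le\frac14D[\dot\eta]+C\varpi\|\dot W\|^2 .
\]
Adding these contributions proves the lemma.
\end{proof}

\begin{lemma}[Potential energy]\label{lem:potential}
Suppose that the first line of \eqref{eq:dotted} holds and that $\dot\sv=\dot v-\PP\dot F$, where $\dot v=-LD_r\widehat{\dot\eta}$. Then
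\begin{gather}
\frac{\mathrm d}{\mathrm dt}E[\dot\eta]+\|\dot v\|^2+\|\dot\sv\|^2\le\|\PP\dot F\|^2,\label{eq:potential}\\
\|\PP(\nabla\vartheta,0)\|\le C\|\vartheta\|_{H^{1/2}},\qquad\sigma\|\nabla\dot f\|_{H^{3/2}}\le C\bigl(\|\dot v\|+D[\dot\eta]^{1/2}\bigr),\label{eq:capillary}
\end{gather}
where $\vartheta$ is any function of $x$.
\end{lemma}

\begin{proof}
The function $\cR\dot\eta$ vanishes on $\operatorname{supp}\bar\mu$, and the viscous term has a favorable sign.
Thus
\[
\frac{\mathrm d}{\mathrm dt}E[\dot\eta]\le-2\langle\dot v,\dot\sv\rangle=\|\dot v-\dot\sv\|^2-\|\dot v\|^2-\|\dot\sv\|^2,
\]
which is \eqref{eq:potential}.
The first bound in \eqref{eq:capillary} is dual to \eqref{eq:trace}.
In the second, the frequencies $r\le1$ are controlled by $D[\dot\eta]$.
For $r\ge1$, test $\dot v$ against $D_r\bigl(\sinh(r(1+z))/\sinh r\bigr)$, whose $L^2$ norm is at most $Cr^{-1/2}$. This gives
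\[
\sigma r^2|\widehat{\dot f}|\le Cr^{-1/2}\|\dot v\|_2+\int_I|\widehat{\dot\eta}|\dd\mu .
\]
Multiply by $r^{1/2}$ and take the $L^2_\xi$ norm.
\end{proof}

\subsection{The high-order energy}

Define
\[
\begin{aligned}
\cE&=\|W\|_{H^mL^2}^2,&\cD&=\sum_{|\alpha|\le m}D[\partial^\alpha\eta],\\
\cP&=\sum_{1\le|\alpha|\le m}E[\partial^\alpha\eta],\qquad&\cG&=\sum_{1\le|\alpha|\le m}\bigl(\|\partial^\alpha v\|^2+\|\partial^\alpha\sv\|^2\bigr).
\end{aligned}
\]
Then $\|\nabla f\|_{H^{m-1}}^2\le C\cP\le C\cD$. For small $b$, the tame estimates give
\begin{equation}\label{eq:tame}
\|\nabla U\|_{H^{m-1}L^2}+\|\nabla\Theta\|_{H^{m-1}L^2}\le C\bigl(\cG^{1/2}+a\cE^{1/2}\bigr).
\end{equation}

\begin{proposition}\label{prop:energy}
Let $\beta>0$. There is $\epsilon_1>0$ with the following property.
Suppose that $\nu>0$ and that a solution of \eqref{eq:viscous} on $[0,t_1]$, with $t_1\le\nu^{-1/2}$, satisfies
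\[
a\le\epsilon_1\jt^{-1-\beta},\qquad b\le\epsilon_1\jt^{-\beta},\qquad \cP\le\jt^{-1},\qquad \max_{|\alpha|\le4}\|\partial^\alpha W\|_{L^\infty}\le\jt^{1/2}.
\]
Then, with $C$ independent of $\nu$ and $t_1$,
\[
\sup_{t\le t_1}\bigl(\cE+\jt\cP\bigr)+\int_0^{t_1}\bigl(\cD+\jt\cG\bigr)\dd t\le C\bigl(\cE(0)+\cP(0)\bigr).
\]
\end{proposition}

\begin{proof}
For $|\alpha|\le m$, the derivatives $\partial^\alpha(\eta,\Theta,\sv)$ satisfy \eqref{eq:dotted} with $\vartheta_1=\partial^\alpha\cN(f)$ and $\vartheta_2=0$.
If $\alpha\ne0$, each term of $\nabla\mathsf r$ contains at most $m+1$ derivatives, spread over at least two factors.
If $\alpha=0$, then $\mathsf r=-(D\mathcal V(W)W)\Theta$.
In both cases the tame estimates give
\[
\bigl\||\nabla W||\partial^\alpha\Theta|\bigr\|+\|\nabla\mathsf r\|\le C\bigl(a\cE^{1/2}+b\|\nabla\Theta\|_{H^{m-1}L^2}\bigr).
\]
The remainder $\cN(f)$ is the divergence of an analytic function of $\nabla f$ that vanishes to third order. Hence
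\begin{equation}\label{eq:N}
\|\cN(f)\|_{H^s}\le C\|\nabla f\|_{L^\infty}^2\|\nabla f\|_{H^{s+1}},\qquad s\ge0,
\end{equation}
and $\sigma\|\cN(f)\|_{H^m}^2\le Cb^4\cD$.
Let $\widetilde\cE=\sum_{|\alpha|\le m}\int\sQ_W(\partial^\alpha W,\partial^\alpha W)\asymp\cE$.
Lemma~\ref{lem:gradient} and \eqref{eq:tame} yield
\begin{equation}\label{eq:E1}
\frac{\mathrm d}{\mathrm dt}\widetilde\cE+\frac{c_0}2\cD\le C\varpi\cE+Cb\,(\cG\cE)^{1/2}.
\end{equation}

For $1\le|\alpha|\le m$, the tame estimates, \eqref{eq:capillary}, and \eqref{eq:N} give
\[
\|\PP\partial^\alpha F\|\le C\bigl(b\cG^{1/2}+a\cE^{1/2}\bigr)+C\|\nabla f\|_{L^\infty}^2\bigl(\cG^{1/2}+\cD^{1/2}\bigr).
\]
We have $\|\nabla f\|_{L^\infty}^2\le C\min\{b^2,\jt^{-1}\}$ and $\cP\le C\cD$.
Summing \eqref{eq:potential} and multiplying by $\jt$, we obtain
\begin{equation}\label{eq:E0}
\frac{\mathrm d}{\mathrm dt}\bigl(\jt\cP\bigr)+\frac12\jt\cG\le C\cD+C\jt a^2\cE .
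\end{equation}
Add a small multiple of \eqref{eq:E0} to \eqref{eq:E1} and apply Young's inequality.
The remaining right-hand side is $C(\varpi+\jt a^2+\jt^{-1}b^2)\cE$.
By hypothesis, the integral of this coefficient over $[0,t_1]$ is bounded, so Gronwall's inequality applies.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\subsection{Approximate solutions and the bootstrap assumptions}

Fix $0<\nu\le1$ and replace $\eta_0$ by $e^{\nu\Delta}\eta_0$, which does not increase any of the norms in $\varepsilon$.
Recall that $\partial_z\sv_{d+1}=-\diver\sv_x$.
By Lemma~\ref{lem:elliptic} and \eqref{eq:J}, the map $\eta\mapsto\sv_{d+1}-\jt^{-1}\cR\eta$ is locally Lipschitz from $\cZ^s\cap\{\|W\|_{L^\infty}<1/2\}$ to $\cZ^{s-3}$, for every integer $s\ge m$.
The operator $e^{-\nu t\Delta^2}$ maps $\cZ^{s-3}$ to $\cZ^s$ with norm at most $C(1+(\nu t)^{-3/4})$.
The contraction principle therefore gives a local solution of \eqref{eq:viscous}.
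It continues as long as $\|\eta\|_{\cZ^m}$ is bounded and $\|W\|_{L^\infty}\le1/4$.
Since the bound in Lemma~\ref{lem:elliptic} is linear in $\|\eta\|_{\cZ^s}$, the solution remains continuous with values in every $\cZ^s$.

For $s\in\R$ and $\mathsf Y\in\{L^\infty,\cC\}$, we use the norms
\[
\|h\|_{s,\mathsf Y}=\bigl\|\jr^s\|\widehat h\|_{\mathsf Y}\bigr\|_{L^1_\xi\cap L^q_\xi},\qquad
[h]_{s,\mathsf Y}=\bigl\|\jr^s\|\widehat h\|_{\mathsf Y}\bigr\|_{L^1_\xi}+\bigl\|\ur\jr^s\|\widehat h\|_{\mathsf Y}\bigr\|_{L^q_\xi},
\]
and write $\infty$ for $\mathsf Y=L^\infty$.
Both families interpolate in $s$ by H\"older's inequality.
Since $q\le2$ and $2\theta q'<d$,
\begin{equation}\label{eq:norms}
[\ur^{-2\theta}h]_{s,\mathsf Y}\le C\|h\|_{s,\mathsf Y}\le C\|h\|_{H^{s'}\mathsf Y}\quad(s'>s+d/2),\qquad
\|rh\|_{s,\mathsf Y}\le C[h]_{s+1,\mathsf Y}.
\end{equation}
For $s\ge0$, Young's inequality and \eqref{eq:Calg} give
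\begin{equation}\label{eq:products}
\begin{aligned}
\|h_1h_2\|_{s,\infty}&\le C\|h_1\|_{s,\infty}[h_2]_{s,\infty},\\
\|h_1h_2\|_{0,\cC}&\le C\bigl(\|h_1\|_{0,\cC}[h_2]_{0,\infty}+\|h_1\|_{0,\infty}[h_2]_{0,\cC}\bigr).
\end{aligned}
\end{equation}
Suppose that $\|W\|_{1,\infty}$ is small. Summing a power series then shows that an analytic function of $W$ vanishing at zero is bounded by a multiple of $W$ in each of the norms $\|\cdot\|_{0,\infty}$, $\|\cdot\|_{1,\infty}$, and $\|\cdot\|_{0,\cC}$.

By \eqref{eq:indices}, we can choose $M$ with $\frac9{8\theta}-\frac32<M<m-2-\frac d2$.
As $\theta<1/4$, this implies $M>\frac3{4\theta}>1+\frac1{2\theta}>3$. Consequently,
\begin{equation}\label{eq:lambdas}
\lambda_1:=\frac{\theta+3/8}{M+2}<\frac\theta2,\qquad
\lambda_2:=\frac{\theta+1/2}M<\theta,\qquad
\lambda_3:=\frac{9/8}{M+3/2}<\theta .
\end{equation}
Fix $0<\beta<\min\{\theta/2-\lambda_1,\ \theta-\lambda_2,\ \theta-\lambda_3\}$, and put $N=\|\partial_z^2\eta\|_{H^{m-2}L^2(I_*)}$.
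Let $A$ be a large constant and let $F$ be as in \eqref{eq:split}.
We assume that on an interval $[0,t_1]$ with $t_1\le\nu^{-1/2}$,
\begin{gather}
\|F\|_{0,\infty}\le\varepsilon\jt^{-1-\theta},\qquad\|F\|_{0,\cC}+\|F\|_{1,\infty}\le\varepsilon\jt^{-1-\beta},\label{eq:B1}\\
\cE^{1/2}+(\jt\cP)^{1/2}+\jt^{-3/4}N\le A\varepsilon .\label{eq:B2}
\end{gather}
At $t=0$, the left-hand side of \eqref{eq:B2} is $O(\varepsilon)$, and Lemma~\ref{lem:elliptic} shows that the norms of $F$ are $O(\varepsilon^2)$.
Thus the assumptions hold for a short time.
We shall choose $A$ first and then $\varepsilon_*$ small in terms of $A$.

\subsection{The nonlinear velocity estimate}

In this subsection, the constants implicit in $\lesssim$ may depend on $A$.
A bound by $\jt^{\alpha+}$ means a bound by $\jt^{\alpha+\delta}$ for every $\delta>0$, with a constant depending on $\delta$.

\begin{proposition}\label{prop:decay}
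Assume \eqref{eq:B1} and \eqref{eq:B2}. Then
\begin{equation}\label{eq:decay}
[X]_{0,\infty}+\jt[U]_{0,\infty}\lesssim\varepsilon\jt^{-\theta+},\qquad
\|W\|_{1,\infty}+\jt[U]_{1,\infty}\lesssim\varepsilon\jt^{-\beta},
\end{equation}
and \eqref{eq:B1} holds with $\varepsilon/2$ in place of $\varepsilon$.
\end{proposition}

\begin{proof}
\emph{1. High norms.}
The first inequality in \eqref{eq:L} gives $\|v\|_{H^{m-2}L^\infty}\le C\cP^{1/2}$.
Combining \eqref{eq:B2} with \eqref{eq:agmon}, \eqref{eq:Calg}, and \eqref{eq:norms}, we get
\begin{equation}\label{eq:high}
[v]_{M,\infty}\lesssim\varepsilon\jt^{-1/2},\qquad\|W\|_{M+1,\infty}\lesssim\varepsilon\jt^{3/8},\qquad\|W\|_{M,\cC}\lesssim\varepsilon\jt^{3/4}.
\end{equation}

\emph{2. Decay at low regularity.}
Since $(D_r\cR\widehat\eta)^\sharp=0$, equations \eqref{eq:viscous}, \eqref{eq:split}, and \eqref{eq:sharp} give $v=-LX^\sharp$ and
\[
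X^\sharp(t)=e^{-t(L+\nu r^4)}X_0^\sharp-\int_0^te^{-(t-s)(L+\nu r^4)}(\PP F(s))^\sharp\dd s .
\]
We have $|X_0|_r\le Cr^{-1}\jr^2\|\widehat\eta_0\|_{H^2_*}$, so the norm of $|X_0|_r$ in $L^1_\xi\cap L^q_\xi$ is at most $C\varepsilon$.
Apply Proposition~\ref{prop:linear}.
For the initial term and for $s<t/2$, use the second entry of the minimum and the second bound in \eqref{eq:B1}; the factor $\ur^{-2\theta}$ is handled by \eqref{eq:norms}.
For $s>t/2$, use the first entry and the first bound.
For every small $\delta>0$, this gives
\begin{equation}\label{eq:low}
[X^\sharp]_{-5\delta,\infty}+\jt[v]_{-5\delta,\infty}\lesssim\varepsilon\jt^{-\theta+\delta}.
\end{equation}
When $t\le1$, the bound for $v$ is taken from \eqref{eq:high}.
By \eqref{eq:P} and \eqref{eq:B1}, the flux $\sv=v-\PP F$ obeys the same estimate as $v$.

On stratified layers, $X=X^\sharp$.
On homogeneous layers, $X=D_r\Lambda\widehat\eta+D_r\cR\widehat\eta$.
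The function $\Lambda\widehat\eta$ depends only on the boundary values, so $\|D_r\Lambda\widehat\eta\|_\infty\le C\|X^\sharp\|_\infty$.
Since $\cR^2=\cR$, we also have
\[
(\partial_t+\nu r^4)\bigl(\jt D_r\cR\widehat\eta\bigr)=\jt D_r\cR\widehat\sv_{d+1},\qquad\|D_r\cR\widehat\sv_{d+1}\|_\infty\le C\|\widehat\sv\|_\infty .
\]
Integrating in time shows that \eqref{eq:low} holds with $X$ in place of $X^\sharp$.

\emph{3. Interpolation.}
Using \eqref{eq:high} for $r\ge1$ and Step~2 for $r\le1$, we have $[X]_{M+2,\infty}\lesssim\varepsilon\jt^{3/8}$.
Hence, for $0\le s\le2$,
\begin{equation}\label{eq:interp}
[X]_{s,\infty}\lesssim\varepsilon\jt^{-\theta+s\lambda_1+},\qquad[v]_{s,\infty}\lesssim\varepsilon\jt^{-1-\theta+s\lambda_2+}.
\end{equation}
Together with \eqref{eq:norms}, \eqref{eq:B1}, and the choice of $\beta$, this gives
\begin{equation}\label{eq:four}
\begin{aligned}
\|W\|_{0,\infty}&\lesssim\varepsilon\jt^{-\theta/2-\beta},\qquad&[\sv]_{0,\infty}&\lesssim\varepsilon\jt^{-1-\theta+},\\
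\|W\|_{1,\infty}&\lesssim\varepsilon\jt^{-\beta},&[\sv]_{1,\infty}&\lesssim\varepsilon\jt^{-1-\beta}.
\end{aligned}
\end{equation}
Now \eqref{eq:decay} follows from \eqref{eq:velocities} and \eqref{eq:products}.

\emph{4. Vertical regularity.}
Lemma~\ref{lem:inverse} with $R=\jt$ gives
\[
[v]_{s,\cC}\le C\jt^\theta\bigl([v]_{s+1/2,\infty}+\jt^{-1}[X]_{s+1/2,\infty}\bigr).
\]
By \eqref{eq:interp}, \eqref{eq:lambdas}, \eqref{eq:PC}, and \eqref{eq:B1},
\begin{equation}\label{eq:vC}
[\sv]_{-1/2,\cC}\lesssim\varepsilon\jt^{-1+},\qquad[\sv]_{0,\cC}\lesssim\varepsilon\jt^{-1+\theta/2}.
\end{equation}
On the stratified layers, $(\partial_t+\nu\Delta^2)W=(\nabla\sv_{d+1},-\diver\sv_x)$.
Integrating in time, and using \eqref{eq:four} for the supremum part of the norm, we get $\|W\|_{-3/2,\cC}\lesssim\varepsilon\jt^{0+}$.
Interpolation with \eqref{eq:high} yields
\begin{equation}\label{eq:WC}
\|W\|_{0,\cC}\lesssim\varepsilon\jt^{\lambda_3+}.
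\end{equation}

\emph{5. The source.}
Let $F^{\rm b}=(\sg-\operatorname{Id})\sv$.
Inserting \eqref{eq:four}--\eqref{eq:WC} into \eqref{eq:products}, we obtain
\[
\|F^{\rm b}\|_{0,\infty}\lesssim\varepsilon^2\jt^{-1-\theta},\qquad
\|F^{\rm b}\|_{1,\infty}+\|F^{\rm b}\|_{0,\cC}\lesssim\varepsilon^2\bigl(\jt^{\lambda_3-1-\theta+}+\jt^{-1-\beta}\bigr)\lesssim\varepsilon^2\jt^{-1-\beta}.
\]
The capillary part of $F$ does not depend on $z$.
By \eqref{eq:norms} and \eqref{eq:N}, its norms in \eqref{eq:B1} are at most
$C\|\cN(f)\|_{H^{m-2}}\le C\cP^{3/2}\lesssim\varepsilon^3\jt^{-3/2}$.
For small $\varepsilon_*$, these estimates improve \eqref{eq:B1} by a factor of two.
\end{proof}

By \eqref{eq:B2}, \eqref{eq:decay}, and \eqref{eq:high}, the hypotheses of Proposition~\ref{prop:energy} hold when $\varepsilon_*$ is small; recall that $M+1>4$.
We conclude that
\begin{equation}\label{eq:energy}
\sup_{t\le t_1}\bigl(\cE+\jt\cP\bigr)+\int_0^{t_1}\mathsf d^2\dd t\le C\varepsilon^2,\qquad \mathsf d^2:=\cD+\jt(\cG+a^2\cE),
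\end{equation}
where $C$ does not depend on $A$.

\subsection{The normal estimate}

\begin{lemma}\label{lem:normal}
Under \eqref{eq:B1} and \eqref{eq:B2}, one has $N\le C\varepsilon\jt^{3/4}$ with $C$ independent of $A$.
\end{lemma}

\begin{proof}
All vertical derivatives in this proof are taken on $I_*$.
The function $h=\partial_z^2\eta$ satisfies
\begin{equation}\label{eq:h}
\partial_th+\nu\Delta^2h+\jt^{-1}\mathbf 1_{\rm hom}h+\diver(Vh)=-\diver(J\partial_zV),
\end{equation}
where $\mathbf 1_{\rm hom}$ is the indicator function of the homogeneous layers.

\emph{1. The coefficients.}
By \eqref{eq:Uz}, \eqref{eq:tame}, and interpolation in $z$,
\begin{equation}\label{eq:coeff}
\|\partial_zV\|_{H^{m-1}L^2}+\jt^{1/2}\|\nabla V\|_{H^{m-1}L^2}+\jt^{1/4}\|\nabla V\|_{H^{m-2}L^\infty}\le C\mathsf d .
\end{equation}
Let $K$ be an interval of length $l_0\jt^{-1/2}$ in a stratified layer.
For each $x$ and almost every $z\in K$, \eqref{eq:doubling} gives
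\[
w|P|\le\frac C{|K|}\int_K|P|\dd\mu+C\osc_KP\le C|K|^{-1/2}\|P\|_{L^2_\mu}+C|K|^{1/2}\|\nabla J\|_{L^2_z}.
\]
By Sobolev embedding in $x$ and \eqref{eq:energy}, the right-hand side is at most $C\varepsilon\jt^{-1/4}$.
Therefore $\|\partial_zV\|_{L^\infty}\le C\jt^{-1/4}$, and the tame product estimate gives
\begin{equation}\label{eq:source}
\|J\partial_zV\|_{H^{m-1}L^2}\le C\mathsf d+C\varepsilon\jt^{-1/4}.
\end{equation}

\emph{2. A bound at low regularity.}
Let $\mathsf n_s=\int\jr^s\|\widehat h\|_2\dd\xi$.
Taking the Fourier transform of \eqref{eq:h}, and using \eqref{eq:coeff} and $\|W\|_{1,\infty}\le1$, we find
\[
\frac{\mathrm d}{\mathrm dt}\mathsf n_0\le C\bigl([U]_{0,\infty}\mathsf n_1+[U]_{1,\infty}\mathsf n_0+\mathsf d\bigr).
\]
By interpolation and \eqref{eq:B2},
\[
\mathsf n_1\le C\mathsf n_0^{1-1/M}N^{1/M}\le C\jt^{1/(4M)}\bigl(\mathsf n_0+A\varepsilon\jt^{1/2}\bigr).
\]
Since $1/(4M)<\theta/2$, the estimate \eqref{eq:decay} shows that the time integral of $\jt^{1/(4M)}[U]_{0,\infty}+[U]_{1,\infty}$ is at most $1/A$ for small $\varepsilon_*$.
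Gronwall's inequality and \eqref{eq:energy} give $\mathsf n_0\le C\varepsilon\jt^{1/2}$.

\emph{3. The Sobolev bound.}
Apply $\partial^\alpha$ to \eqref{eq:h}, with $|\alpha|\le m-2$, and test against $\partial^\alpha h$.
The tame commutator estimate, the bound $\|h\|_{L^2_zL^\infty_x}\le C\mathsf n_0$, \eqref{eq:coeff}, and \eqref{eq:source} give
\[
\frac{\mathrm d}{\mathrm dt}N\le C\bigl(aN+\mathsf n_0\|\nabla V\|_{H^{m-2}L^\infty}+\|J\partial_zV\|_{H^{m-1}L^2}\bigr)
\le C\bigl(aN+\jt^{1/4}\mathsf d+\varepsilon\jt^{-1/4}\bigr).
\]
We conclude by Gronwall's inequality and the Cauchy--Schwarz inequality in time.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
\emph{1. Existence.}
Choose $A$ so large that \eqref{eq:energy} and Lemma~\ref{lem:normal} give \eqref{eq:B2} with $A/2$ in place of $A$.
Proposition~\ref{prop:decay} improves \eqref{eq:B1}.
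By continuity, the approximate solution $\eta^\nu$ exists on $[0,\nu^{-1/2}]$ and satisfies \eqref{eq:B2}, \eqref{eq:decay}, and \eqref{eq:energy} there.

On each bounded time interval, $\eta^\nu$ is bounded in $\cZ^m$ and $\partial_t\eta^\nu$ is bounded in $\cZ^{m-4}$.
By the Rellich and Arzel\`a--Ascoli theorems, there is a sequence $\nu\to0$ along which $\eta^\nu\to\eta$ in $H^1$ and $f^\nu\to f$ in $C^2$, locally in $x$ and locally uniformly in $t$.
We may also assume that $\sv^\nu$ converges weakly.
These convergences allow us to pass to the limit in \eqref{eq:weak} and \eqref{eq:viscous}.
The limit solves \eqref{e:IPM}, and lower semicontinuity gives \eqref{eq:main-energy}.
It also gives \eqref{eq:main-decay}, with $\jt^{-\theta+}$ in place of $\jt^{-\theta}$.
The conditions \eqref{eq:indices} remain valid if $\theta$ is increased slightly, so running the argument with such a larger value proves \eqref{eq:main-decay}.

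\emph{2. Dependence on the data and on $\sigma$.}
Let $\eta$ be this solution, and let $\eta'$ be a solution with surface tension $\sigma'$.
Assume that $\eta'$ is bounded in $\cZ^m$ on $[0,t_1]$, that $\|W'\|_{L^\infty}\le1/2$, and that
$\varkappa:=\sup_{t\le t_1}(\|\nabla f\|_{H^{m-2}}+\|\nabla f'\|_{H^{m-2}})$ is small.
Below, $C_1$ may depend on the $\cZ^m$ bounds.

The differences $\dot\eta=\eta'-\eta$, $\dot\Theta=\Theta'-\Theta$, and $\dot\sv=\sv'-\sv$ satisfy \eqref{eq:dotted} with $\nu=0$ and
\begin{gather*}
\mathsf r=\bigl(\mathcal V(W')-\mathcal V(W)\bigr)\dot\Theta+\bigl(\mathcal V(W')-\mathcal V(W)-D\mathcal V(W)\dot W\bigr)\Theta,\\
\vartheta_1=\cN(f')-\cN(f),\qquad\vartheta_2=(\sigma'-\sigma)H(f').
\end{gather*}
By \eqref{eq:agmon} and Lemma~\ref{lem:elliptic}, the functions $W,W',\Theta,\Theta'$ and their horizontal gradients are bounded.
Hence $|\nabla\mathsf r|+|\dot\Theta|\le C_1(|\dot W|+|\dot\sv|)$.
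Moreover, $\|\vartheta_1\|_{H^s}\le C\varkappa^2\|\nabla\dot f\|_{H^{s+1}}$ for $s=0,1/2$.
Lemma~\ref{lem:gradient} gives
\[
\frac{\mathrm d}{\mathrm dt}\int_\cS\sQ_W(\dot W,\dot W)+\frac{c_0}2D[\dot\eta]\le C_1\bigl(\|\dot W\|^2+\|\dot W\|\|\dot\sv\|+|\sigma'-\sigma|^2\bigr).
\]
Lemma~\ref{lem:potential} applies with $\dot F=(\sg-\operatorname{Id})\dot\sv+(\sg'-\sg)\sv'+(\sigma\nabla\vartheta_1+\nabla\vartheta_2,0)$.
Since $b$ and $\varkappa$ are small, it gives
\[
\frac{\mathrm d}{\mathrm dt}E[\dot\eta]+\frac12\|\dot\sv\|^2\le CD[\dot\eta]+C_1\bigl(\|\dot W\|^2+|\sigma'-\sigma|^2\bigr).
\]
Add a small multiple of this inequality to the preceding one.
As $E[\dot\eta]\le C\|\dot W\|^2+\sigma\|\nabla\dot f\|^2$, Gronwall's inequality proves \eqref{eq:main-lip}.

\emph{3. Uniqueness.}
Let $\eta'$ be any solution in the stated class with the same data and surface tension.
Its time derivative is locally bounded in $\cZ^{m-3}$, so $\eta'$ is continuous with values in $\cZ^{m-1}$.
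Thus $\varkappa$ is small on a short interval following any time at which $\eta'=\eta$.
By Step~2 the two solutions coincide on that interval, and hence for all time.
\end{proof}

\section{Necessity of the jump condition}\label{sec:sharp}

The identities \eqref{eq:P}--\eqref{eq:sharp} do not use \eqref{eq:J}, so they remain available here.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
There is a point $z_*\in I$ that separates a homogeneous layer $I_{\rm h}$ from a stratified layer $I_{\rm s}$ and is not an atom of $\mu$.
Choose $\psi$ supported in a small neighborhood of $z_*$, with $\psi(z_*)=0$ and $\psi'(z_*)=1$.
Choose a real $\phi$ with $\widehat\phi\in C_c^\infty(\R^d\setminus\{0\})$ and $\|\phi\|_{L^2}=1$.
Let $X_0=D_r\widehat\eta_0$, and let $v^0=-Le^{-tL}X_0$ be the linearized velocity.
Set
\[
h(t,z)=\int_{\R^d}v^0_x\cdot\nabla\phi\dd x=\int_{\R^d}\phi\,\partial_zv^0_{d+1}\dd x .
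\]

\emph{1. The linearized velocity is not integrable.}
The kernel of $L$ consists of the fields $D_ry$ such that $y$ vanishes outside the open homogeneous layers.
Integration by parts shows that $X_0^\sharp$ is orthogonal to this kernel.
By the spectral theorem,
\[
\int_0^tv^0\dd s=e^{-tL}X_0^\sharp-X_0^\sharp\longrightarrow-X_0^\sharp\qquad\text{in $L^2$ as $t\to\infty$.}
\]
We have $X_0^\sharp=X_0$ on $I_{\rm s}$. On $I_{\rm h}$ we have $X_0^\sharp=0$, because $\psi$ vanishes at both endpoints of that layer.
Therefore $\int_0^th\dd s$ converges in $L^2_z$ to $-\psi'$ on $I_{\rm s}$ and to $0$ on $I_{\rm h}$.
This limit has a jump at $z_*$.
On the other hand, \eqref{eq:Lode} shows that $h(t,\cdot)$ is continuous near $z_*$ for every $t$.
If $\|h(t)\|_{L^\infty(I)}$ were integrable, the limit would be continuous there as well. Hence
\begin{equation}\label{eq:diverges}
\int_0^\infty\|h(t)\|_{L^\infty(I)}\dd t=\infty .
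\end{equation}

\emph{2. Passage to the nonlinear problem.}
Suppose that the conclusion fails.
Then $\int_0^\infty\|\sv^\varepsilon\|_{L^\infty}\dd t\le C_0\varepsilon$ along a subsequence.
Fix $t_1<\infty$.
By the assumed bound on $W^\varepsilon$ and \eqref{eq:N}, the source in \eqref{eq:split} satisfies
\[
\int_0^{t_1}\|F^\varepsilon\|_{L^2}\dd t\le C\int_0^{t_1}\bigl(\|W^\varepsilon\|_{L^2}\|\sv^\varepsilon\|_{L^\infty}+\sigma\|\cN(f^\varepsilon)\|_{H^1}\bigr)\dd t=O(\varepsilon^2).
\]
The field $v^\varepsilon=-LX^\varepsilon$ depends only on the values of $\eta^\varepsilon$ on $\operatorname{supp}\bar\mu$, where $\partial_t\eta^\varepsilon=\sv^\varepsilon_{d+1}$. Thus
\[
(\partial_t+L)v^\varepsilon=L\PP F^\varepsilon,\qquad v^\varepsilon(0)=-\varepsilon LX_0 .
\]
The operator $L$ is bounded uniformly for $\xi\in\operatorname{supp}\widehat\phi$.
On these frequencies, Duhamel's formula gives $\varepsilon^{-1}\sv^\varepsilon\to v^0$ in $L^1(0,t_1;L^2)$.
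It follows that $\varepsilon^{-1}\int\sv^\varepsilon_x\cdot\nabla\phi\dd x\to h$ in $L^1(0,t_1;L^2(I))$.
By lower semicontinuity and Fatou's lemma,
\[
\int_0^{t_1}\|h(t)\|_{L^\infty(I)}\dd t\le C_0\|\nabla\phi\|_{L^1}.
\]
Since $t_1$ is arbitrary, this contradicts \eqref{eq:diverges}.
\end{proof}

\end{document}
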